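\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\init}{in}

\title{Block diagonal degenerations of Grassmannians\\ from noncrossing chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Clarke and Mohammadi: the ideal of a block
diagonal matching field is generated by quadrics, and the maximal minors are a SAGBI
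basis for the corresponding weight. We draw the top two entries of each column of a
tableau as a chord of a circle. Uncrossing the chords and sorting the other rows
leads to a set of normal forms which is the same for all block diagonal matching
fields, and both statements follow. We also recover the classification of the toric
ideals obtained by restriction to Schubert varieties.
\end{abstract}

\section{Introduction}

A toric degeneration places a projective variety in a flat family with a toric special
fiber, so that invariants such as the Hilbert function become combinatorial. For the
Grassmannian $\Gr(k,n)$, the classical example is the Gelfand--Tsetlin degeneration,
in which every maximal minor of a generic $k\times n$ matrix is replaced by its
diagonal term.

\medskip

Other choices of one term in each minor are called matching fields, after Sturmfels
and Zelevinsky \cite{SZ}. Mohammadi and Shaw \cite{MS} introduced the block diagonal
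matching fields $\B_\ell$, $0\le\ell\le n$, and obtained toric degenerations of
$\Gr(3,n)$ from them. The main theorem of Clarke and Mohammadi
\cite[Theorems 4.1 and 4.3]{CM} extends this to all $k$. It says that the ideal of
$\B_\ell$ is quadratically generated and that the minors form a SAGBI basis, so that
$\B_\ell$ degenerates $\Gr(k,n)$ to a toric variety.

\medskip

Several proofs are known. In \cite{CM}, quadratic generation is proved by a case
analysis. The SAGBI property then needs a second argument, which divides two-column
tableaux into six types and matches them with semi-standard tableaux. Higashitani and
Ohsugi \cite{HO} gave a simpler proof, which also produces a quadratic Gr\"obner
basis. It uses seven families of binomials, an analysis of the $6$-cycles of a
bipartite graph through Buchberger's criterion, and again a separate dimension count
in degree two. A third approach \cite{CHM,CMZ} obtains the degenerations, though not
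quadratic generation, from sequences of combinatorial mutations of polytopes. The
papers \cite{HO,CHM,CMZ} also treat further matching fields, which we do not consider.

\medskip

Our proof rests on one observation. Put $1,\dots,n$ around a circle and regard the two
smallest elements of a $k$-subset as a chord. Then $\ell$ only records where the
circle is cut open, and the position of the cut has no effect on whether two chords
cross. We call a tableau planar if its chords do not cross and it is otherwise sorted.
Two short lemmas show that, for each $\ell$, every tableau can be moved by quadratic
relations to exactly one planar tableau. This is quadratic generation. Since the
planar tableaux are the same for all $\ell$, so is the Hilbert function, and this is
the SAGBI property. No case distinction on columns, bijection or $S$-polynomial is
needed.

\medskip

The tools are classical. Noncrossing chords as a basis for invariants of $SL_2$ go back
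to Kempe \cite{Ke}, and we take the use of total chord length from
\cite[Proposition 2.4]{HMSV}. Howard, Manon and Millson \cite{HMM} describe different
toric degenerations of $\Gr(2,n)$ by the same noncrossing graphs, which is the
prototype of our argument for $k=2$. For the Gelfand--Tsetlin degeneration,
noncrossing replacements for semi-standard tableaux were developed by Petersen,
Pylyavskyy and Speyer \cite{PPS}. Sorting by minima and maxima is the relation of Hibi
\cite{Hi}. What we add is that uncrossing the top two rows, and sorting the rest,
works for all the $\B_\ell$ at once.

\medskip

In \S\ref{sec:prelim} we set up notation and recall, with proofs, the standard facts
that we use. The two lemmas on planar tableaux are in \S\ref{sec:tableaux}. In
\S\ref{sec:Gr} we deduce the main theorem (Theorems~\ref{thm:quad}
and~\ref{thm:sagbi} and Corollary~\ref{cor:degen}). In \S\ref{sec:Schubert} we reprove
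the classification for Schubert varieties in \cite[\S5]{CM} without computer
calculations.

\section{Preliminaries}\label{sec:prelim}

Let $\K$ be any field and let $[n]=\{1,\dots,n\}$. We assume $2\le k\le n$, since for
$k=1$ the minors are variables and there is nothing to prove. We write $k$-subsets of
$[n]$ as $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$, and compare subsets and
sequences componentwise.

\subsection{Grassmannians}

Let $X=(x_{r,j})$ be a $k\times n$ matrix of variables and let $p_I$ be its minor on
the columns $I$. The \emph{Pl\"ucker algebra} is $\A=\K[p_I]$, graded by $\deg p_I=1$.
Let $R=\K[P_I]$ be a polynomial ring. The \emph{Pl\"ucker ideal} $G_{k,n}\subset R$ is
the kernel of $P_I\mapsto p_I$. We need the spanning half of the classical
straightening law; see \cite[\S8.1]{Fu}.

\begin{lemma}\label{lem:straight}
Let $s_d$ be the number of chains $I_1\le\dots\le I_d$ of $k$-subsets. Then
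$\dim[\A]_d\le s_d$.
\end{lemma}

\begin{proof}
Suppose that consecutive factors $p_Ip_J$ of $p_{I_1}\cdots p_{I_d}$ have $i_r>j_r$.
Redistribute the columns $j_1<\dots<j_r<i_r<\dots<i_k$ of $X$ between the two
determinants in all ways, and add the products with the signs of the shuffles. The sum
is multilinear and alternating in $k+1$ vectors of a $k$-dimensional space, so it is
zero. In each nonzero term other than $p_Ip_J$, the set $I$ is replaced by a set with a
smaller sum of elements. By lexicographic induction on the sequence of these sums, the
products indexed by chains span $[\A]_d$.
\end{proof}

Given weights on the variables of a polynomial ring, the initial form $\init(f)$ is the
sum of the terms of $f$ of least weight. For a graded subspace $V$, let $\init(V)$ be
the span of the initial forms of its elements. This is the associated graded space of
$V$ for the filtration by weight, so
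\begin{equation}\label{eq:hilb}
\dim[\init(V)]_d=\dim[V]_d\qquad\text{for all }d.
\end{equation}
If $V$ is a subalgebra or an ideal, then so is $\init(V)$.

\subsection{Block diagonal matching fields}

\begin{definition}
Let $0\le\ell\le n$. The \emph{block diagonal matching field} $\B_\ell$ assigns to $I$
the \emph{column}
\[
(c_1,\dots,c_k)=
\begin{cases}
(i_2,i_1,i_3,\dots,i_k)&\text{if }|I\cap[\ell]|=1,\\
(i_1,i_2,i_3,\dots,i_k)&\text{otherwise.}
\end{cases}
\]
Let $\phi_\ell\colon R\to\K[X]$ send $P_I$ to the term $\pm x_{1,c_1}\cdots x_{k,c_k}$
of $p_I$. Its kernel is the \emph{matching field ideal} $J_\ell$, and its image is
denoted by $A_\ell$.
\end{definition}

A weight matrix $M$ on the variables $x_{r,j}$ \emph{induces} $\B_\ell$ if
$\init_M(p_I)=\phi_\ell(P_I)$ for all $I$. In that case $A_\ell\subseteq\init_M(\A)$,
and the minors are called a \emph{SAGBI basis} if equality holds. The weight vector
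$\mathbf w_M$ gives $P_I$ the weight of $\phi_\ell(P_I)$.

\begin{example}
The matrix $M_\ell$ of \cite{CM} has second row $(\ell,\dots,1,n,\dots,\ell+1)$, and
entry $(r-1)(n+1-j)$ in position $(r,j)$ for $r\ne2$. Up to a constant, a term
$x_{1,c_1}\cdots x_{k,c_k}$ of $p_I$ has weight $-\sum_r(r-1)c_r-n\varepsilon$, where
$\varepsilon=1$ if $c_2\le\ell$ and $\varepsilon=0$ otherwise. If $|I\cap[\ell]|\ne1$,
the increasing arrangement maximizes $\varepsilon$ and is the only one to maximize the
sum. If $|I\cap[\ell]|=1$, then $(i_2,i_1,i_3,\dots,i_k)$ is the only lightest
arrangement with $\varepsilon=1$. It is lighter by $n-(i_2-i_1)>0$ than the increasing
arrangement, which is the lightest with $\varepsilon=0$. So $M_\ell$ induces $\B_\ell$.
\end{example}

A \emph{tableau} $T$ is a list $I_1,\dots,I_d$ of $k$-subsets, displayed by writing
their columns side by side. Put $P^T=P_{I_1}\cdots P_{I_d}$. Two tableaux are
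\emph{row-wise equal} if corresponding rows agree as multisets. This holds if and only
if $\phi_\ell(P^T)=\pm\phi_\ell(P^{T'})$. The sign is then $+$, because the number of
columns with $|I\cap[\ell]|=1$ is the number of entries from $[\ell]$ in the second row
minus the number in the first. Hence
\begin{equation}\label{eq:span}
J_\ell\text{ is spanned by the binomials }P^T-P^{T'}\text{ with $T$ and $T'$ row-wise equal.}
\end{equation}
A \emph{swap} replaces a tableau by a row-wise equal one which differs from it in at
most two columns. Exchanging two columns is an example.

\section{Planar tableaux}\label{sec:tableaux}

Place $1,\dots,n$ in this order around a circle. The \emph{chord} of $I$ is the segment
from $i_1$ to $i_2$, and the \emph{tail} of $I$ is $(i_3,\dots,i_k)$. Two chords
\emph{cross} if they have four distinct endpoints which alternate around the circle.

\begin{definition}\label{def:planar}
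A tableau $I_1,\dots,I_d$ is \emph{planar} if
\begin{itemize}
\item[(a)] no two of its chords cross;
\item[(b)] the pairs $(i_2,i_1)$ weakly increase from left to right, lexicographically;
\item[(c)] the tails weakly increase from left to right, componentwise.
\end{itemize}
\end{definition}

These are conditions on a list of subsets, and \emph{they do not involve $\ell$}.

Now fix $\ell$. Cutting the circle after $\ell$ gives the linear order
\[
\ell+1\prec\dots\prec n\prec1\prec\dots\prec\ell .
\]
We have $|I\cap[\ell]|=1$ exactly when $i_2\prec i_1$. So the columns of $\B_\ell$ are
precisely the sequences
\begin{equation}\label{eq:column}
(p,q,u_3,\dots,u_k)\qquad\text{with}\qquad p\prec q
\quad\text{and}\quad\max(p,q)<u_3<\dots<u_k .
\end{equation}
Here and below, $<$, $\min$ and $\max$ refer to the usual order of the integers.

\subsection{Reaching a planar tableau by quadratic relations}

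\begin{lemma}\label{lem:exist}
Every tableau can be made planar by a sequence of swaps.
\end{lemma}

\begin{proof}
\textbf{Step 1: uncross the chords.} Suppose that two chords cross. Their columns begin
with $(p,r)$ and $(q,s)$, where $p\prec q\prec r\prec s$. Replace these pairs by
$(p,s)$ and $(q,r)$. This preserves the contents of the first two rows.

To reattach the tails, list the same four points as $a<b<c<d$. The old chords cross, so
they are $\{a,c\}$ and $\{b,d\}$. Give the tail of $\{b,d\}$ to the new pair which
contains $d$. Give the tail of $\{a,c\}$ to the other new pair, whose entries are at
most $c$. Both new columns satisfy \eqref{eq:column}, so we have made a swap.

This swap replaces the diagonals of a convex quadrilateral by two opposite sides. By
the triangle inequality, the total length of the chords strictly decreases. There are
finitely many tableaux of a given size, so by repeating this we reach (a).

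\smallskip

\textbf{Step 2: sort the tails.} Reorder the columns so that (b) holds. Suppose that a
column $I$ and its right neighbor $J$ have tails $u\not\le v$. Replace $u$ and $v$ by
their componentwise minimum and maximum, respectively. Both are strictly increasing.
Moreover $\max(i_3,j_3)>j_2$, and $\min(i_3,j_3)>i_2$ because $i_2\le j_2<j_3$. So this
is a swap. It keeps the chords in place and lowers the total number of inversions in
rows $3,\dots,k$. By repeating it we reach (c).
\end{proof}

\begin{example}
The subsets $134$ and $245$ have crossing chords. For $\ell=1$ and $\ell=2$, the
lemma gives
\[
\begin{array}{|cc|}\hline3&2\\1&4\\4&5\\\hline\end{array}\ \longrightarrow\
\begin{array}{|cc|}\hline2&3\\1&4\\4&5\\\hline\end{array}
\qquad\text{and}\qquad
\begin{array}{|cc|}\hline3&4\\1&2\\4&5\\\hline\end{array}\ \longrightarrow\
\begin{array}{|cc|}\hline3&4\\2&1\\4&5\\\hline\end{array}\ ,
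\]
respectively. The lists $124,345$ and $234,145$ are both planar. The value of $\ell$
only decides which of them is reached.
\end{example}

\subsection{Uniqueness of the planar tableau}

\begin{lemma}\label{lem:unique}
Row-wise equal planar tableaux are equal.
\end{lemma}

\begin{proof}
We recover a planar tableau from the contents of its rows. Let $p$ be the
$\prec$-largest entry of the first row. Let $q$ be the $\prec$-smallest entry of the
second row with $p\prec q$; there is one, since the entry below $p$ qualifies. Some
column begins with $(p,q)$. Otherwise there would be columns beginning with $(p',q)$
and $(p,q')$, where $p'\prec p\prec q\prec q'$, and their chords would cross.

Delete one such column and repeat. This determines the multiset of chords. Then (b)
determines the first two rows, and (c) determines the others.
\end{proof}

\section{Toric degenerations of Grassmannians}\label{sec:Gr}

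We can now prove the main theorem of \cite{CM}. Let $0\le\ell\le n$ be arbitrary.

\begin{theorem}\label{thm:quad}
The ideal $J_\ell$ is generated by quadratic binomials. The monomials $P^T$ with $T$
planar form a basis of $R/J_\ell\cong A_\ell$. In particular, $\dim[A_\ell]_d$ does not
depend on $\ell$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:exist} and~\ref{lem:unique}, row-wise equal tableaux can be brought
by swaps to the same planar tableau. A swap changes $P^T$ by a multiple of a quadratic
binomial in $J_\ell$, so these binomials generate $J_\ell$ by \eqref{eq:span}. The
elements $\phi_\ell(P^T)$ with $T$ planar span $A_\ell$ by Lemma~\ref{lem:exist}. Up to
sign they are monomials, and these are distinct by Lemma~\ref{lem:unique}. The last
claim holds because planarity does not involve $\ell$.
\end{proof}

\begin{theorem}\label{thm:sagbi}
The maximal minors are a SAGBI basis of $\A$ for $M_\ell$, and for every other matrix
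$M$ which induces $\B_\ell$.
\end{theorem}

\begin{proof}
For $\ell=0$, the tableau of a chain $I_1\le\dots\le I_d$ has sorted rows, so different
chains give different monomials of $A_0$. Using Theorem~\ref{thm:quad}, the inclusion
$A_\ell\subseteq\init_M(\A)$, equation \eqref{eq:hilb} and Lemma~\ref{lem:straight} in
turn, we get
\[
s_d\le\dim[A_0]_d=\dim[A_\ell]_d\le\dim[\init_M(\A)]_d=\dim[\A]_d\le s_d .
\]
Hence $A_\ell=\init_M(\A)$.
\end{proof}

The passage to initial ideals is standard \cite[Chapter 11]{St}.

\begin{corollary}\label{cor:degen}
If $M$ induces $\B_\ell$, then $\init_{\mathbf w_M}(G_{k,n})=J_\ell$. Thus $\B_\ell$
gives a toric degeneration of $\Gr(k,n)$.
\end{corollary}

\begin{proof}
Let $f\in G_{k,n}$ have an initial form of weight $t$. Substituting $p_I$ for $P_I$ in
$f$ gives zero, and the part of weight $t$ of this expression is
$\phi_\ell(\init_{\mathbf w_M}f)$. So $\init_{\mathbf w_M}(G_{k,n})\subseteq J_\ell$. By
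\eqref{eq:hilb} and the last proof, both ideals have codimension $s_d$ in degree $d$, so
they are equal. The Gr\"obner degeneration for $\mathbf w_{M_\ell}$ therefore has as its
special fiber the toric variety defined by $J_\ell$.
\end{proof}

\begin{remark}
The same swaps give a quadratic Gr\"obner basis of $J_\ell$. The existence of such a
basis is due to \cite{HO}; here the initial ideal is also independent of $\ell$. Put
$\kappa(I)=ni_2+i_1+i_3+\dots+i_k$. Compare monomials $P^T$ by degree, then by total
chord length, then by $-\sum_{I\in T}\kappa(I)^2$, and then by any term order. A swap in
Step~1 lowers $P^T$. A swap of tails in Step~2 preserves $\kappa(I)+\kappa(J)$ and,
unless it just exchanges $I$ and $J$, creates a column whose $\kappa$ is smaller than
both. So it too lowers $P^T$. Hence every monomial which does not come from a planar
tableau is divisible by the leading term of a quadratic binomial in $J_\ell$. The planar
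monomials are independent modulo $J_\ell$, so they are exactly the standard monomials
and these binomials are a Gr\"obner basis.
\end{remark}

\section{Restriction to Schubert varieties inside Grassmannians}\label{sec:Schubert}

Let $w=\{w_1<\dots<w_k\}\subseteq[n]$. Its Schubert variety is cut out of $\Gr(k,n)$ by
the $P_I$ with $I\not\le w$. Let $\pi\colon R\to R_w=\K[P_I:I\le w]$ set these variables
to zero. By Corollary~\ref{cor:degen}, the ideal studied in \cite[\S5]{CM} is
\[
G_{k,n,\ell,w}=\pi\big(\init_{\mathbf w_{M_\ell}}(G_{k,n})\big)=\pi(J_\ell).
\]
We determine when it is zero and when it is toric, that is, prime and binomial. Both
statements are from \cite{CM}, as are the pairs of subsets used as witnesses. Write
$T\le w$ if $I\le w$ for every $I$ in $T$, that is, if $\pi(P^T)\ne0$.

\begin{proposition}
The ideal $G_{k,n,\ell,w}$ is zero if and only if $[k-1]\subseteq w$ or
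$w\subseteq[k+1]$.
\end{proposition}

\begin{proof}
Suppose that $w$ has this form and $T\le w$. Then all columns of $T$ contain $[k-1]$, or
all lie in $[k+1]$. In either case, any tableau with the same multiset of entries has
the same columns up to order. So $\pi$ kills every binomial in \eqref{eq:span}.

For any other $w$ we have $w_{k-1}\ge k$ and $w_k\ge k+2$. Then
$I=[k-2]\cup\{k-1,k+1\}$ and $J=[k-2]\cup\{k,k+2\}$ satisfy $I,J\le w$. Some swap
changes the monomial $P_IP_J$: exchange the last entries if $k\ge3$, and uncross the
chords if $k=2$. The resulting binomial has nonzero image under $\pi$.
\end{proof}

\begin{theorem}
A nonzero ideal $G_{k,n,\ell,w}$ fails to be toric if and only if
\begin{equation}\label{eq:bad}
\ell\ne0,\qquad w_1\notin\{1,\ell\}\qquad\text{and}\qquad w_2>\max(\ell,w_1+1).
\end{equation}
\end{theorem}

The further condition $w_1\le n-k$ listed in \cite{CM} follows from $w_2>w_1+1$.

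\begin{proof}
Assume \eqref{eq:bad}. Put $(a,b,c,d)=(1,w_1,w_1+1,w_2)$ and $u=(w_3,\dots,w_k)$. Then
$a<b<c<d$, and the circle is cut between $a$ and $b$ or between $c$ and $d$. In both
cases Step~1 of Lemma~\ref{lem:exist} gives $P_{acu}P_{bdu}-P_{abu}P_{cdu}\in J_\ell$.
Of these four variables, $\pi$ kills only $P_{cdu}$. So $G_{k,n,\ell,w}$ contains a
product of two variables. It contains no linear form, so it is not prime.

Now assume that \eqref{eq:bad} fails. We claim that the contents of the rows of $T$
decide whether $T\le w$. The conditions $i_r\le w_r$ for $r\ge2$ say that the first two
rows are bounded by $w_2$, and that each later row $r$ is bounded by $w_r$. Suppose that
they hold. The remaining condition, that $i_1\le w_1$ in every column,
\begin{itemize}
\item is automatic if $w_2=w_1+1$;
\item says that the number of entries $1$ equals the number of columns if $w_1=1$;
\item says that the first row is bounded by $w_1$ if $\ell=0$ or $\ell\ge w_2$;
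\item says that the second row is bounded by $w_1$ if $\ell=w_1$.
\end{itemize}
This proves the claim. So $\pi$ either kills or fixes each binomial in \eqref{eq:span},
and $G_{k,n,\ell,w}=J_\ell\cap R_w$. This is the kernel of the restriction of
$\phi_\ell$ to $R_w$, and hence it is toric.
\end{proof}

\end{document}
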